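\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{List colouring triangle free planar graphs:\\ a short proof of the theorem of Hu and Zhu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the following theorem of Hu and Zhu: a triangle free planar graph can be coloured from any lists that have size $3$ on an independent set and size $4$ elsewhere. The known proofs use induction on the outer boundary and a long case analysis. Here the theorem follows from an edge count, which combines the kernel method with a bound on the weight of a set of vertices meeting all odd cycles.
\end{abstract}

\section{Introduction}

A {\em list assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of colours. The graph is {\em $L$-colourable} if it has a proper colouring in which every vertex receives a colour from its own list. It is {\em $k$-choosable} if this is possible whenever all lists have size $k$.

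These notions are due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. For planar graphs, lists of size $5$ always suffice \cite{Tho94}, and lists of size $3$ suffice if the graph is bipartite \cite{AT} or has girth at least $5$ \cite{Tho95}. For triangle free planar graphs, lists of size $4$ suffice \cite{KT}, but lists of size $3$ do not \cite{Voi}. Hu and Zhu \cite{HZ} conjectured that in such a graph the lists of size $4$ may be shortened to size $3$ on any set of vertices that induces a bipartite subgraph. They proved this for independent sets.

\begin{theorem}[Hu and Zhu]\label{main}
Let $X$ be an independent set in a triangle free planar graph $G$. Then $G$ is $L$-colourable for every list assignment $L$ that gives three colours to each vertex of $X$ and four colours to each other vertex.
\end{theorem}

The proof in \cite{HZ} goes through an auxiliary statement about extending a precoloured boundary path on up to five vertices, and it examines many types of short paths across the outer cycle. The revised arXiv version repairs gaps in the published case analysis. Hartke, Li, Pappe, Soufan, Tian and Xiang \cite{HLP} extended the same induction to allow $G[X]$ to contain isolated edges far from the rest of $X$.

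The proof below uses no precoloured vertices, separating cycles or chords. It gives Theorem \ref{main} in full, but not the auxiliary statement of \cite{HZ} or the extension in \cite{HLP}. The idea is that in a minimum counterexample, no independent set can cover too many edges. Applied to $X$, this shows that $X$ contains less than half of the vertices. Applied to the two sides of a large induced bipartite subgraph, it then shows that $X$ contains more than half.

The bipartite subgraph comes from the following lemma, which does not involve lists. For a function $w$ on the vertices and a set $S$ of vertices, we write $w(S)=\sum_{v\in S}w(v)$. A face is {\em odd} if its boundary walk has odd length.

\begin{lemma}\label{oct}
Let $G$ be a connected triangle free plane graph with $t$ odd faces, and let $w:V(G)\to\{1,\ldots,k\}$. Then there is a set $Z\subseteq V(G)$ such that $G-Z$ is bipartite and
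\[
w(Z)\le \frac{w(V(G))}{5}+\frac{kt}{2}.
\]
\end{lemma}

Both parts of the proof build on earlier work. The colouring argument in Section \ref{sec-min} is the kernel method of Bondy, Boppana and Siegel (see \cite{AT}), in the form developed by Kostochka and Yancey \cite{KY} and by Kierstead and Rabern \cite{KR}. We include it for completeness. Fiorini, Hardy, Reed and Vetta \cite{FHRV} used $T$-joins in the vertex-face incidence graph to meet all odd cycles. With this method, Kr\'al', Sereni and Stacho \cite[Theorem 7]{KSS} proved a bound that gives $|Z|\le |V(G)|/5+2t$ for triangle free plane graphs. Lemma \ref{oct} is a weighted version of that bound with a smaller error term. What is new here is this version and its use in list colouring.

We use three results without proof: Euler's formula, Hall's theorem, and Seymour's theorem on $T$-joins, which is stated in Section \ref{sec-oct}.

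\section{Properties of a minimum counterexample}\label{sec-min}

Suppose Theorem \ref{main} fails, and choose a counterexample $(G,X,L)$ with as few vertices as possible. We write $e(H)$ for the number of edges of a graph $H$ and $d(v)$ for the degree of $v$ in $G$. Put
\[
V=V(G),\qquad x=|X|,\qquad y=|V-X|,\qquad m=e(G).
\]
Every proper induced subgraph of $G$ is $L$-colourable. Hence $G$ is connected, and
\begin{equation}\label{deg}
d(v)\ge |L(v)|\quad\text{for every } v\in V,
\end{equation}
since otherwise an $L$-colouring of $G-v$ would extend to $v$.

To extend a colouring to a larger set of vertices, we use the next lemma. In it, $d^-(v)$ denotes the number of edges directed into $v$.

\begin{lemma}[Kostochka and Yancey \cite{KY}]\label{kernel}
Let $I$ be an independent set in a graph $H$. Direct the edges that have an end in $I$ arbitrarily, and leave the other edges undirected. If $M$ is a list assignment with $|M(v)|>d_H(v)-d^-(v)$ for every vertex $v$, then $H$ is $M$-colourable.
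\end{lemma}

\begin{proof}
Say that an edge at $v$ {\em counts against} $v$ unless it is directed into $v$. The hypothesis is that each vertex has more colours than edges counting against it. We use induction on $|V(H)|$, the empty graph being trivial. Pick a colour $c$ that occurs in some list, and let $U$ be the set of vertices whose lists contain $c$.

If some $u\in U-I$ has no out-neighbour in $U$, then colour $u$ with $c$, delete $u$, and remove $c$ from the lists of its neighbours. Otherwise every vertex of $U-I$ has an out-neighbour in $U\cap I$, and in particular $U\cap I\ne\emptyset$. Then colour all of $U\cap I$ with $c$, delete these vertices, and remove $c$ from all lists.

Either way, each remaining vertex that loses $c$ also loses an edge counting against it. So the induction hypothesis completes the colouring.
\end{proof}

\begin{lemma}\label{cover}
For every set $W\subseteq V$ and every independent set $I\subseteq V-W$,
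\[
e(G-W-I)+3|W|>2x+3y-m.
\]
\end{lemma}

\begin{proof}
Let $g(v)=d(v)-|L(v)|+1$, which is positive by (\ref{deg}). For $S\subseteq V$, let $p(S)$ be the number of edges of $G[S]$ with an end in $I$. Following \cite{KR}, we first show that $p(S)<g(S)$ for every nonempty $S$.

If not, take a minimal nonempty set $S$ with $p(S)\ge g(S)$, and consider the edges counted by $p(S)$. For each nonempty $S'\subseteq S$, the number of these edges with an end in $S'$ is
\[
p(S)-p(S-S')\ge g(S)-g(S-S')=g(S').
\]
By Hall's theorem, we can assign $g(v)$ of these edges to each $v\in S$, all incident with $v$, so that no edge is assigned twice. Hence these edges can be directed so that $d^-(v)\ge g(v)$ for all $v\in S$. Now take an $L$-colouring of $G-S$. Each $v\in S$ has at least
\[
|L(v)|-\bigl(d(v)-d_{G[S]}(v)\bigr)=d_{G[S]}(v)-g(v)+1
\]
colours in its list that are not used on its neighbours. By Lemma \ref{kernel} the colouring extends to $G$, a contradiction.

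The lemma is trivial if $W=V$. Otherwise let $S=V-W$. As all lists have size at most $4$,
\[
d(S)-g(S)=\sum_{v\in S}\bigl(|L(v)|-1\bigr)\ge 2x+3y-3|W|.
\]
On the other hand,
\[
d(S)\le m+e(G[S])=m+p(S)+e(G-W-I).
\]
Since $p(S)<g(S)$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

As $X$ is independent, (\ref{deg}) gives $e(G-X)\le m-3x$. So Lemma \ref{cover}, with $W=\emptyset$ and $I=X$, yields
\begin{equation}\label{lower}
2m>5x+3y.
\end{equation}
Embed $G$ in the plane, and let $t$ be the number of odd faces. There are $m-x-y+2$ faces, each of length at least $4$. Hence $2m\ge 4(m-x-y+2)+t$, and so
\begin{equation}\label{odd}
0\le t\le 4x+4y-2m.
\end{equation}
By (\ref{lower}) and (\ref{odd}), we have $x<y$. We shall prove that also $y<x$.

Let $h$ be the number of vertices of degree at least $6$. By (\ref{deg}),
\begin{equation}\label{heavy}
2h\le \sum_{v\in V}\bigl(d(v)-|L(v)|\bigr)=2m-3x-4y.
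\end{equation}
Put $w(v)=\min\{d(v),5\}$, so that $w(V)\le 2m-h$. By Lemma \ref{oct} with $k=5$, there is a partition of $V$ into a set $Z$ and two independent sets $I_1,I_2$ such that
\[
5w(Z)\le 2m-h+\tfrac{25}{2}t.
\]
Let $W$ be the set of vertices of $Z$ of degree at least $6$. Every edge of $G-W-I_1$ or of $G-W-I_2$ has an end in $Z-W$, and an edge that lies in both graphs has both ends there. Thus
\[
e(G-W-I_1)+e(G-W-I_2)\le d(Z-W).
\]
Adding the inequalities of Lemma \ref{cover} for $I_1$ and $I_2$, we obtain
\[
4x+6y-2m<d(Z-W)+6|W|=w(Z)+|W|\le w(Z)+h.
\]
Multiply by $5$, and use (\ref{heavy}) and (\ref{odd}):
\begin{align*}
20x+30y-10m&<2m+4h+\tfrac{25}{2}t\\
&\le 2m+(4m-6x-8y)+(50x+50y-25m).
\end{align*}
This says that $9m<24x+12y$. Together with (\ref{lower}), it gives
\[
15x+9y<6m<16x+8y.
\]
Hence $y<x$, a contradiction. \qed

\section{Proof of Lemma \ref{oct}}\label{sec-oct}

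Let $R$ be a graph, and let $T\subseteq V(R)$ have even size. A {\em $T$-join} is a set $J$ of edges such that the vertices of odd degree in $(V(R),J)$ are exactly those of $T$. A set $A\subseteq V(R)$ is {\em $T$-odd} if $|A\cap T|$ is odd. The {\em cut} $\delta(A)$ is the set of edges with exactly one end in $A$.

\begin{theorem}[Seymour \cite{Sey}]\label{seymour}
Let $R$ be a connected bipartite graph, and let $T\subseteq V(R)$ have even size. Then the minimum size of a $T$-join equals the maximum number of $T$-odd sets whose cuts are pairwise disjoint.
\end{theorem}

Let $G$ and $w$ be as in Lemma \ref{oct}, and let $T$ be the set of odd faces of $G$. The face lengths sum to $2e(G)$, so $|T|=t$ is even. For a set $\mathcal F$ of faces, let $\partial\mathcal F$ be the set of edges of $G$ that have a face of $\mathcal F$ on exactly one side. Summing the lengths of the faces in $\mathcal F$ shows that
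\begin{equation}\label{parity}
|\partial\mathcal F|\equiv|\mathcal F\cap T|\pmod 2.
\end{equation}

Construct a graph $R$ as follows. Take one node for each vertex and each face of $G$. Whenever a vertex $v$ is incident with a face $F$, join $v$ to $F$ by a path of length $w(v)$ with new inner nodes. We call these paths {\em links}. The graph $R$ is connected. It is also bipartite, because the links on any cycle pair up at the vertices of $G$, and paired links have equal length.

Let $J$ be a minimum $T$-join of $R$, and let $Z$ be the set of vertices of $G$ incident with an edge of $J$. Since $T$ contains only faces, $J$ is a union of links, and each vertex of $G$ is an end of an even number of them. In particular,
\begin{equation}\label{join}
|J|\ge 2w(Z).
\end{equation}
The first claim is the observation from \cite{FHRV} mentioned in the introduction; see also \cite[Lemma 6]{KSS}.

\begin{claim}\label{bip}
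$G-Z$ is bipartite.
\end{claim}

\begin{proof}
Let $C$ be an odd cycle of $G$, and let $\mathcal F$ be the set of faces inside $C$. Then $\partial\mathcal F=E(C)$, so $|\mathcal F\cap T|$ is odd by (\ref{parity}). Hence an odd number of links of $J$ have an end in $\mathcal F$. A vertex of $G$ not on $C$ has all or none of its faces in $\mathcal F$, so it is an end of an even number of these links. Thus one of these links ends on $C$, and $C$ meets $Z$.
\end{proof}

It remains to bound $|J|$. By Theorem \ref{seymour}, there is a family $\mathcal A$ of $|J|$ $T$-odd sets with pairwise disjoint cuts. Taking complements where necessary, we may assume that they all avoid a fixed node of $R$. Among such families, choose $\mathcal A$ to minimize $\sum_{A\in\mathcal A}|A|\,|V(R)-A|$.

The usual uncrossing argument shows that any two members $A,B$ of $\mathcal A$ are nested or disjoint. Indeed, otherwise we replace them by $A\cap B$ and $A\cup B$ if $A\cap B$ is $T$-odd, and by $A-B$ and $B-A$ if it is not. The new sets are $T$-odd, and no edge lies in more cuts than before. The sum decreases by $2|A-B|\,|B-A|$ or by $2|A\cap B|\,|V(R)-(A\cup B)|$, respectively, a contradiction.

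The cuts are nonempty and pairwise disjoint, so the members of $\mathcal A$ are distinct. Moreover, if a vertex $v$ is incident with a face $F$, then the link from $v$ to $F$ meets at most $w(v)$ of the cuts. Therefore
\begin{equation}\label{short}
\text{at most $w(v)$ members of $\mathcal A$ contain exactly one of $v$ and $F$.}
\end{equation}

The {\em depth} of $A\in\mathcal A$ is the number of members containing $A$, including $A$ itself. Distinct members of equal depth are disjoint. The minimal members are pairwise disjoint and each meets $T$, so there are at most $t$ of them. Let each non-minimal member select one of the maximal members properly contained in it. This partitions $\mathcal A$ into at most $t$ {\em chains}, each consisting of nested sets of consecutive depths. Discard the $k$ largest members of each chain, or the whole chain if it is shorter. At least $|J|-kt$ members remain, and we call them {\em kept}.

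Say that $A\in\mathcal A$ {\em splits} a vertex $v$ of $G$ if $A$ contains some but not all of the faces incident with $v$.

\begin{claim}\label{five}
Each member of $\mathcal A$ splits at least five vertices.
\end{claim}

\begin{proof}
Let $\mathcal F$ be the set of faces in a member $A$. Going around a vertex of $G$, we enter and leave $\mathcal F$ equally often. So every vertex meets an even number of edges of $\partial\mathcal F$, and $\partial\mathcal F$ is an edge-disjoint union of cycles. By (\ref{parity}), one of these cycles is odd. It has at least five vertices because $G$ is triangle free, and $A$ splits each of them.
\end{proof}

\begin{claim}\label{load}
Each vertex $v$ of $G$ is split by at most $2w(v)$ kept members.
\end{claim}

\begin{proof}
Suppose that $v$ lies in exactly $\ell$ members of $\mathcal A$. Their depths are $1,\ldots,\ell$. Let $A$ be a kept member of depth $j$ that splits $v$, and choose faces $F\in A$ and $F'\notin A$ incident with $v$.

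The face $F$ lies in at least $j$ members, so $j-\ell\le w(v)$ by (\ref{short}). Next consider the members that contain $v$ and have depth at least $j$. If $v\in A$, they are all contained in $A$ and so miss $F'$. If $v\notin A$, they are all disjoint from $A$ and so miss $F$. Either way, (\ref{short}) gives $\ell-j+1\le w(v)$. Thus
\[
\ell-w(v)<j\le \ell+w(v),
\]
which leaves at most $2w(v)$ values for $j$.

It now suffices to show that $v$ and $j$ determine $A$. As $A$ is kept, its chain has a member $A^+$ of depth $j-k$. The $k+1$ members of the chain from $A$ to $A^+$ all contain $F$. Since $w(v)\le k$, one of them contains $v$ by (\ref{short}), and so $v\in A^+$. Only one member of depth $j-k$ contains $v$. Hence $v$ and $j$ determine $A^+$, and $A$ is the member of depth $j$ in the chain of $A^+$.
\end{proof}

Count the pairs $(A,v)$ in which a kept member $A$ splits $v$. Claims \ref{five} and \ref{load} give $5(|J|-kt)\le 2w(V(G))$. By (\ref{join}),
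\[
w(Z)\le\frac{|J|}{2}\le\frac{w(V(G))}{5}+\frac{kt}{2}.
\]
Together with Claim \ref{bip}, this proves Lemma \ref{oct}. \qed

\end{document}
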